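\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcounter{paraga}[section]
\newcommand{\paraga}{\medskip\stepcounter{paraga}\noindent{\bf\arabic{paraga}.}\ }

\def\N{\mathbb N}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}

\title{\textbf{A short proof of improved exponential stability for quasi-convex Hamiltonians}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bounemoura and Marco on the stability exponent $(2(n-1))^{-1}$ for analytic perturbations of quasi-convex integrable Hamiltonians. It uses the pigeonhole principle and averaging along one periodic frequency, and no earlier stability theorem. The same argument gives their Gevrey theorem, with a smaller radius of confinement.
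\end{abstract}

\section{Introduction}

Consider a Hamiltonian with $n\geq 2$ degrees of freedom,
\[ H(\theta,I)=h(I)+f(\theta,I), \quad (\theta,I)\in\T^n\times\R^n, \]
where $f$ has size $\eps\ll 1$. When $H$ is analytic and $h$ is steep, Nekhoroshev's theorem (\cite{Nek77}) bounds the drift of the actions along every solution:
\[ |I(t)-I_0|\leq C\eps^b, \quad |t|\leq \exp(c\,\eps^{-a}). \]
For quasi-convex $h$, the values $a=b=(2n)^{-1}$ are due to Lochak and Neishtadt (\cite{Loc92}, \cite{LN92}) and to P\"oschel (\cite{Pos93}). Lochak and P\"oschel also showed that $n$ can be replaced by $n-d$ near a resonance of multiplicity $d$. Marco and Sauzin (\cite{MS02}) extended both facts to the Gevrey class of index $\alpha$, where $a$ is divided by $\alpha$.

Bounemoura and Marco (\cite{BM11}) observed that a solution cannot drift without meeting a simple resonance. They deduced that, for all solutions, one may take
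\[ a=\frac{1}{2(n-1)}-\delta, \quad b=\delta(n-1), \quad 0<\delta\leq\frac{1}{2n(n-1)}. \]
Their proof finds the resonance by inverting the iso-energetic frequency map, and then applies P\"oschel's theorem on stability near resonances. Most of the work lies in that theorem, which needs normal forms for resonances of all multiplicities and a covering of the action space by resonant blocks. In the Gevrey case they apply the corresponding theorem of \cite{MS02}, after completing an integer vector to a unimodular matrix of controlled norm.

Larger exponents are now known for analytic systems with $n\geq 3$. Zhang and Zhang (\cite{ZZ17}) reached $a=(1-8b)/(2(n-2))$ for small $b>0$, using P\"oschel's normal form together with his global and local stability theorems. Yu and Li (\cite{YL26}) proved that the optimal exponent for $b=(2n)^{-1}$ is $a=(n-1)/(2n(n-2))$, by successive normal forms with small divisors and an analysis of double resonances. We do not recover these exponents.

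Our aim is to prove the theorem of \cite{BM11} directly. The argument goes as follows. If the action moves by $\rho$, some ratio of frequencies passes through a multiple of $1/K$, where $K$ is an integer of order $1/\rho$. At that instant only $n-2$ ratios remain to be approximated. So, for any integer $Q\geq1$, the frequency lies within $1/(TQ)$ of a vector $\omega$ of period $T\lesssim Q^{n-2}/\rho$. By quasi-convexity, the solution cannot move a distance $r\sim 1/(TQ)$ from this point unless $\omega\cdot I$ changes by an amount of order $r^2$. By averaging, $\omega\cdot I$ changes only by $O(\eps)$ during a time $e^{cQ}$. Since $r\gtrsim\rho/Q^{n-1}$, we can take $Q$ of order $(\rho/\sqrt\eps)^{1/(n-1)}$, and this is the theorem. No small divisors, resonance modules or inverse of the frequency map are needed.

The ingredients have known sources. The crossing of a resonance is the idea of \cite{BM11}. Approximation by periodic vectors, and the gain of one dimension in Dirichlet's theorem on a resonance, are due to Lochak (\cite{Loc92}). Dirichlet's theorem is applied along a drifting solution in \cite{BN12}. Lemma~\ref{averaging} is Neishtadt's one-phase averaging (\cite{Nei84}, see also \cite{LN92} and \cite{Pos99}). A weighted norm like ours, and the use of Taylor's formula at both ends of an arc to show that the frequency turns, appear in \cite{YL26}. Approximation by analytic functions was used in Gevrey KAM theory in \cite{Pop04}, and for Nekhoroshev estimates in H\"older classes in \cite{BMM22}. What we add is the direct passage from the crossing to a single periodic vector (Lemma~\ref{arithmetic} and Proposition~\ref{main}), which makes the stability theory near resonances unnecessary.

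\section{Main results}

\paraga We begin with the analytic setting. Let $\T^n=\R^n/\Z^n$. We write $|\cdot|$, $|\cdot|_1$ and $|\cdot|_2$ for the supremum, $\ell^1$ and Euclidean norms of vectors. Let $B=B(0,R)\subset\R^n$ be the open ball for the supremum norm, and for $s>0$ set
\[ \mathcal D_s=\{(\theta,I)\in(\C^n/\Z^n)\times\C^n : |\mathrm{Im}\,\theta|<s,\ d(I,B)<s\}. \]
Let $\mathcal A_s$ be the space of bounded holomorphic functions on $\mathcal D_s$ which are real at real points, with the supremum norm $|\cdot|_s$.

Throughout the paper we assume that, for all $I\in B$,
\begin{equation}\label{QC}\tag{$QC$}
\nabla h(I)\neq 0, \qquad \nabla^2h(I)v\cdot v\geq m|v|^2 \quad\text{whenever}\quad \nabla h(I)\cdot v=0,
\end{equation}
and that the partial derivatives of $h$ of orders one to three are bounded by $M$ on $B$. We may suppose that $0<m\leq 1$.

For $h\in\mathcal A_s$, we take $M$ large enough to bound the second derivatives of $h$ on $\mathcal D_{s/2}$ as well. By Cauchy's inequalities, this puts no restriction on $h$. (In \cite{BM11} the bound $M$ is written for real actions only, but a bound on the complex Hessian enters there too, as a hypothesis of P\"oschel's theorem.) Borrowing the terminology of \cite{BM11}, we call a positive constant \emph{stable} if it depends only on $n,R,s,M,m$.

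\paraga The following is Theorem~2.1 of \cite{BM11}.

\begin{theorem}[Bounemoura--Marco]\label{thmA}
Let $H=h+f$, with $h,f\in\mathcal A_s$, $h$ as above and $|f|_s<\eps$. Consider any solution with $I_0=I(0)\in B(0,R/2)$.

There are stable constants $c_1,c_2,\eps_0$ such that, for $\eps\leq\eps_0$ and $0<\delta\leq(2n(n-1))^{-1}$,
\[ |I(t)-I_0|\leq c_1\eps^{\delta(n-1)}, \quad |t|\leq\exp\left(c_2\,\eps^{-\frac{1}{2(n-1)}+\delta}\right). \]

For each $0<\rho<R/2$ there are also $c_3,\eps_1>0$, depending only on $\rho$ and on stable constants, such that for $\eps\leq\eps_1$,
\[ |I(t)-I_0|\leq\rho, \quad |t|\leq\exp\left(c_3\,\eps^{-\frac{1}{2(n-1)}}\right). \]
\end{theorem}

\paraga For $\alpha\geq1$ and $L>0$, let $G^{\alpha,L}$ be the space of smooth real functions $u$ on $\T^n\times B$ such that
\[ |u|_{\alpha,L}=\sum_{\nu\in\N^{2n}}L^{\alpha|\nu|_1}(\nu!)^{-\alpha}\sup|\partial^\nu u|<\infty. \]
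In this setting we take $M\geq|h|_{\alpha,L}$ in place of the bound on the complex Hessian, and stable constants depend only on $n,R,\alpha,L,M,m$.

\begin{theorem}\label{thmG}
Let $H=h+f$, with $h,f\in G^{\alpha,L}$, $h$ as above and $|f|_{\alpha,L}<\eps$. Consider any solution with $I_0\in B(0,R/2)$.

There are stable constants $c_1',c_2',\eps_0'$ such that, for $\eps\leq\eps_0'$ and $0<\delta\leq(2\alpha n(n-1))^{-1}$,
\[ |I(t)-I_0|\leq c_1'\eps^{\alpha\delta(n-1)}, \quad |t|\leq\exp\left(c_2'\,\eps^{-\frac{1}{2\alpha(n-1)}+\delta}\right). \]

For each $0<\rho<R/2$ there are also $c_3',\eps_1'>0$, depending only on $\rho$ and on stable constants, such that for $\eps\leq\eps_1'$,
\[ |I(t)-I_0|\leq\rho, \quad |t|\leq\exp\left(c_3'\,\eps^{-\frac{1}{2\alpha(n-1)}}\right). \]
\end{theorem}

This implies Theorem~2.2 of \cite{BM11}, where the exponent of the radius is $2\delta/(5(n-1))$. For the largest value of $\delta$ it gives the exponents $a=(2\alpha n)^{-1}$ and $b=(2n)^{-1}$ of \cite{MS02}.

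\paraga Below, $c$ and $C$ denote stable constants which may change from line to line, and the constants in $O(\cdot)$ are stable. We set $B'=B(0,3R/4)$. The Poisson bracket is $\{u,v\}=\partial_\theta u\cdot\partial_Iv-\partial_Iu\cdot\partial_\theta v$, the derivative of $u$ along the flow of $v$.

\section{The analytic case}

We compare two estimates on the variation of $\ell(I)=\omega\cdot I$, where $\omega$ is a periodic vector: an upper bound given by averaging, and a lower bound given by quasi-convexity. In this section $\alpha=1$. We keep the letter in two statements so that they can be used again in Section~\ref{gevrey}.

\paraga We start with the upper bound. Given $I_*\in\R^n$ and $r,\sigma>0$, set
\[ D_a=\{|\mathrm{Im}\,\theta|<a\sigma,\ |I-I_*|<ar\}, \quad \|u\|_a=\sup_{D_a}\big(|u|+\sigma|\partial_\theta u|_1+r|\partial_Iu|_1\big). \]
For holomorphic $u,v$ and $0<d\leq1<a$, the definition of the norm and Cauchy's inequalities give
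\begin{equation}\label{cauchy}
\sup_{D_a}|\{u,v\}|\leq\frac{\|u\|_a\|v\|_a}{r\sigma}, \qquad \|u\|_{a-d}\leq\frac{3n}{d}\sup_{D_a}|u|.
\end{equation}
Moreover, if $\|v\|_a\leq d\,r\sigma$, then for $|t|\leq1$ the time-$t$ flow of $v$ maps $D_{a'-d}$ into $D_{a'}$ whenever $d<a'\leq a$.

\begin{lemma}\label{averaging}
Let $T>0$, $T\omega\in\Z^n$ and $\ell(I)=\omega\cdot I$. Let $g(I)$ and $f(\theta,I)$ be holomorphic on $D_4$ and real at real points, and let $N\geq1$ be an integer such that
\begin{equation}\label{threshold}
12nNT\,(\|g\|_4+2\|f\|_4)\leq r\sigma.
\end{equation}
Then there is a holomorphic function $F$ on $D_2$ which satisfies
\[ |F-\ell|\leq4\|f\|_4, \qquad |\{F,\ell+g+f\}|\leq 2^{-N}\sigma^{-1}|\omega|\,\|f\|_4. \]
\end{lemma}

\begin{proof}
Put $E=\|g\|_4+2\|f\|_4$, $d=1/(2N)$ and $a_j=4-2jd$, so that $TE\leq d\,r\sigma/(6n)$. Starting from $g_0=g$ and $f_0=f$, we construct Hamiltonians $H_j=\ell+g_j+f_j$ on $D_{a_j}$, $0\leq j\leq N$, with
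\[ \{g_j,\ell\}=0, \qquad \|f_j\|_{a_j}\leq2^{-j}\|f\|_4, \qquad \|g_j\|_{a_j}+2\|f_j\|_{a_j}\leq E. \]
Given $H_j$ with $j<N$, define
\[ \bar f_j=\frac1T\int_0^Tf_j(\theta+t\omega,I)\,dt, \qquad \chi_j=\frac1T\int_0^Tt\,(f_j-\bar f_j)(\theta+t\omega,I)\,dt. \]
Then $\{\bar f_j,\ell\}=0$, and an integration by parts gives $\{\chi_j,\ell\}=f_j-\bar f_j$. Also $\|\bar f_j\|_{a_j}\leq\|f_j\|_{a_j}$ and $\|\chi_j\|_{a_j}\leq T\|f_j\|_{a_j}\leq d\,r\sigma$. Let $\phi_j^t$ be the flow of $\chi_j$, and for $0\leq t\leq1$ put $u_t=g_j+(1-t)\bar f_j+tf_j$. Since $\partial_tu_t=-\{\ell,\chi_j\}$, we have on $D_{a_j-d}$
\[ \frac{d}{dt}\big[(\ell+u_t)\circ\phi_j^t\big]=\{u_t,\chi_j\}\circ\phi_j^t. \]
Hence $H_{j+1}=H_j\circ\phi_j^1$ has the required form, with
\[ g_{j+1}=g_j+\bar f_j, \qquad f_{j+1}=\int_0^1\{u_t,\chi_j\}\circ\phi_j^t\,dt. \]
As $\|u_t\|_{a_j}\leq E$, the two inequalities~(\ref{cauchy}) give
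\[ \|f_{j+1}\|_{a_{j+1}}\leq\frac{3n}{d}\cdot\frac{ET\|f_j\|_{a_j}}{r\sigma}\leq\frac12\|f_j\|_{a_j}, \]
and both bounds follow at rank $j+1$.

Now let $\Psi=\phi_{N-1}^{-1}\circ\dots\circ\phi_0^{-1}$. Starting in $D_2$, these $N$ flows stay in $D_{2+Nd}\subset D_3=D_{a_N}$. So $\Psi$ is a symplectic map defined on $D_2$, with $H_N\circ\Psi=H_0$. Take $F=\ell\circ\Psi$. The flow of $\chi_j$ changes $\ell$ by at most $\sup|f_j-\bar f_j|\leq2^{1-j}\|f\|_4$ in unit time, and summing over $j$ gives the first estimate. The second follows from $\{F,H_0\}=\{\ell,f_N\}\circ\Psi$.
\end{proof}

For the solutions of $H$, this has the following consequence.

\begin{lemma}\label{adiabatic}
There are stable constants $c_*\leq1\leq C_*$ with the following property. Suppose that $I_*\in B'$, $\omega\in\R^n$, $T\geq1$ and $r>0$ satisfy
\begin{equation}\label{conditions}
T\omega\in\Z^n, \qquad |\nabla h(I_*)-\omega|\leq r, \qquad \eps\leq r^2, \qquad Tr\leq c_*.
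\end{equation}
Then $\omega\cdot I$ varies by at most $C_*\eps$ along any arc of solution which lies in $\{|I-I_*|\leq r\}$ and has duration at most $\exp\big(c_*(Tr)^{-1/\alpha}\big)$.
\end{lemma}

\begin{proof}
Up to an additive constant, $H=\ell+g+f$ with
\begin{equation}\label{defg}
g(I)=h(I)-h(I_*)-\omega\cdot(I-I_*).
\end{equation}
Take $\sigma=s/5$ and $c_*\leq s/10$, so that $5r\leq s/2$. On $D_5$ we have $|f|\leq\eps\leq r^2$, and $|g|\leq Cr^2$ by Taylor's formula. By~(\ref{cauchy}), $\|f\|_4\leq3n\eps$ and $\|g\|_4\leq Cr^2$. So~(\ref{threshold}) holds with $N=\lfloor\gamma/(Tr)\rfloor$, for a small stable constant $\gamma$. If $c_*\leq\gamma/4$, then $N\geq1$ and $2^N\geq\exp(c_*/(Tr))$. Since $|\omega|\leq M+1$, Lemma~\ref{averaging} gives $|F-\ell|\leq C\eps$ and $|\dot F|\leq C2^{-N}\eps$ along the arc, and the claim follows.
\end{proof}

\paraga The lower bound comes from the curvature of the energy levels.

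\begin{lemma}\label{convex}
There are stable constants $w$ and $\rho_1$ such that $|\nabla h|\geq w$ on $B'$, and such that
\[ \nabla h(I)\cdot(I-J)\geq\frac m4|I-J|^2 \]
whenever $I,J\in B'$ are actions of the same solution with $4\sqrt{\eps/m}\leq|I-J|\leq\rho_1$.
\end{lemma}

\begin{proof}
By compactness, $|\nabla h|$ has a lower bound $w>0$ on $B'$; we check below that it can be taken stable. With $v=J-I$, Taylor's formula reads
\[ \nabla h(I)\cdot(I-J)=h(I)-h(J)+\tfrac12\nabla^2h(I)v\cdot v+O(|v|^3). \]
Conservation of energy gives $|h(I)-h(J)|\leq2\eps\leq m|v|^2/8$. So the right-hand side is $O(|v|^2)$, and $v$ lies within $O(|v|^2)$ of the hyperplane $\nabla h(I)^\perp$. By~(\ref{QC}), $\nabla^2h(I)v\cdot v\geq m|v|^2-C|v|^3$. The right-hand side is therefore at least $3m|v|^2/8-C|v|^3$, which is enough when $\rho_1$ is small.

It remains to show that $w$ is uniform in $h$. Let $I\in B'$ and $|\nabla h(I)|=\eta^2$, with $0<\eta<R/4$ small. Let $\mu_-\leq\mu_+$ be the extreme eigenvalues of $\nabla^2h(I)$, with orthonormal eigenvectors $e_-,e_+$. By~(\ref{QC}), $\mu_+\geq m/n$. Since $\nabla h(I+\eta e_+)=\eta\mu_+e_++O(\eta^2)$, the vector $e_-$ lies within $O(\eta)$ of $\nabla h(I+\eta e_+)^\perp$, and~(\ref{QC}) at this point gives $\mu_-\geq m/n-C\eta$. Hence $h(I+y)-h(I)\geq m\eta^2/(2n)-C\eta^3$ for $|y|_2=\eta$. If $\eta$ were below a constant depending only on $n,R,M,m$, then $h$ would have a local minimum inside this sphere, contrary to $\nabla h\neq0$.
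\end{proof}

\paraga Next we choose the periodic vector. The following lemma is where the exponent improves: at an arbitrary point of the curve, Dirichlet's theorem would only give $q\leq Q^{n-1}$.

\begin{lemma}\label{arithmetic}
Let $K,Q\geq1$ be integers. Let $x:[0,\tau]\to\R^n$ be a continuous curve with $|x(\tau)-x(0)|\geq1/K$, one of whose coordinates is constant and equal to $\pm1$. Then there are $t_*\in[0,\tau]$, $q\in\N$ and $p\in\Z^n$ such that
\[ |qx(t_*)-p|\leq1/Q, \qquad K\leq q\leq KQ^{n-2}. \]
\end{lemma}

\begin{proof}
Some coordinate of $Kx$ varies by at least one, so it takes an integer value at some time $t_*$. The vector $y=Kx(t_*)$ then has two integer coordinates. Modulo $\Z^n$, the points $jy$, $0\leq j\leq Q^{n-2}$, lie in a coordinate torus of dimension $n-2$. Cut this torus into $Q^{n-2}$ cubes of side $1/Q$. Two of the points, with indices $j<j'$, lie in the same cube, and we take $q=(j'-j)K$.
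\end{proof}

The three preceding lemmas give our main estimate.

\begin{proposition}\label{main}
There are stable constants $\rho_0,c_0,C_0$ such that, if $C_0\sqrt\eps\leq\rho\leq\rho_0$, every solution with $I_0\in B(0,R/2)$ exists and satisfies
\[ |I(t)-I_0|\leq\rho \quad\text{for}\quad |t|\leq\exp\left(c_0\big(\rho/\sqrt\eps\big)^{\frac{1}{\alpha(n-1)}}\right). \]
\end{proposition}

\begin{proof}
Take $\rho_0=\min\{1,R/4,\rho_1,w/(2nM)\}$ and $C_0\geq4/\sqrt m$. We treat positive times; negative times are handled in the same way. Let $\tau$ be the first time at which $|I(\tau)-I_0|=\rho$. If there is no such time, the solution stays in a compact set and there is nothing to prove. Otherwise $I([0,\tau])\subset B'$, and we have to bound $\tau$ from below.

Choose $i$ with $|\partial_ih(I_0)|\geq w$. On $[0,\tau]$ the function $\lambda(t)=|\partial_ih(I(t))|$ lies between $w/2$ and $M$, so the curve $x(t)=\nabla h(I(t))/\lambda(t)$ is continuous, with constant $i$-th coordinate $\pm1$. Apply Lemma~\ref{convex} to $I_0$ and $I(\tau)$ in both orders, divide by the corresponding values of $\lambda$, and add:
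\[ (x(\tau)-x(0))\cdot(I(\tau)-I_0)\geq\frac{m\rho^2}{2M}. \]
Thus $|x(\tau)-x(0)|\geq m\rho/(2nM)$. We use Lemma~\ref{arithmetic} with
\[ K=\left\lceil\frac{2nM}{m\rho}\right\rceil, \qquad Q=\left\lfloor\kappa\big(\rho/\sqrt\eps\big)^{\frac1{n-1}}\right\rfloor, \]
where $\kappa$ is a stable constant to be fixed shortly. From the resulting $t_*,q,p$ we define
\[ I_*=I(t_*), \qquad T=\frac{q}{\lambda(t_*)}, \qquad \omega=\frac pT, \qquad r=\frac{8n}{mTQ}. \]
Then $T\omega\in\Z^n$ and
\begin{equation}\label{close}
|\nabla h(I_*)-\omega|\leq\frac1{TQ}=\frac{mr}{8n}.
\end{equation}
The bounds on $q$ give $1\leq2n/(m\rho)\leq T\leq CQ^{n-2}/\rho$, and so
\[ c\,\kappa^{1-n}\sqrt\eps\leq\frac{c\rho}{Q^{n-1}}\leq r\leq\frac{4\rho}{Q}, \]
with $c$ independent of $\kappa$. We first fix $\kappa$ so small that $mr^2\geq16C_*\eps$. We then fix $C_0$ so large that $Q\geq8n/(mc_*)$. With these choices, all the conditions~(\ref{conditions}) hold and $r\leq\rho/2$.

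One of the endpoints $I_0$, $I(\tau)$ is at distance at least $\rho/2\geq r$ from $I_*$. Follow the solution from time $t_*$ towards this endpoint, and let $J$ be the first action reached with $|J-I_*|=r$. By Lemma~\ref{convex} and~(\ref{close}),
\[ \omega\cdot(I_*-J)\geq\frac{mr^2}{4}-\frac{mr^2}{8}>C_*\eps. \]
By Lemma~\ref{adiabatic}, the arc between $I_*$ and $J$ lasts longer than $\exp\big(c_*(Tr)^{-1/\alpha}\big)$. It lasts at most $\tau$, and
\[ (Tr)^{-1}=\frac{mQ}{8n}\geq c\big(\rho/\sqrt\eps\big)^{\frac1{n-1}}. \qedhere \]
\end{proof}

\paraga The theorem now follows by choosing the radius.

\begin{proof}[Proof of Theorem~\ref{thmA}]
For the first part, take $\rho=\rho_0\eps^{\delta(n-1)}$ and $\eps_0=\min\{1,(\rho_0/C_0)^4\}$. Since $0<\delta(n-1)\leq1/4$, we have $C_0\sqrt\eps\leq\rho\leq\rho_0$ for $\eps\leq\eps_0$. So Proposition~\ref{main} applies, and
\[ \big(\rho/\sqrt\eps\big)^{\frac1{n-1}}=\rho_0^{\frac1{n-1}}\,\eps^{-\frac1{2(n-1)}+\delta}. \]
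For the second part, apply Proposition~\ref{main} with the radius $\rho'=\min\{\rho,\rho_0\}$, for $\eps\leq\eps_1=(\rho'/C_0)^2$.
\end{proof}

\section{The Gevrey case}\label{gevrey}

The proof of Proposition~\ref{main} uses analyticity only through Lemma~\ref{adiabatic}. We extend that lemma to the Hamiltonians of Theorem~\ref{thmG} by truncating Taylor and Fourier series, so that no averaging has to be done in the Gevrey class.

\paraga We first estimate the truncations.

\begin{lemma}\label{truncation}
There is a stable constant $\beta\leq1$ with the following property. Let $N\geq1$ be an integer, $\sigma=\beta N^{1-\alpha}$ and $0<r\leq\sigma$. Let $I_*\in B'$ and $|\nabla h(I_*)-\omega|\leq r$, and define $g$ by~(\ref{defg}). Then there are entire functions $\tilde g(I)$ and $\tilde f(\theta,I)$, real at real points, such that
\[ |\tilde g|\leq Cr^2, \qquad |\tilde f|\leq C\eps \]
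on $D_5$, while at real points with $|I-I_*|\leq r$,
\[ |\nabla(g-\tilde g)|\leq Ce^{-cN}, \qquad |\nabla(f-\tilde f)|\leq C\eps e^{-cN}. \]
\end{lemma}

\begin{proof}
Take $\beta=\min\{1,R/4,L^\alpha/(10n),L/(20\pi n)\}$. Consider a function $u(I)$ such that
\begin{equation}\label{gev}
|\partial^\nu u|\leq AL^{-\alpha|\nu|_1}(\nu!)^\alpha \quad\text{on } B, \quad \nu\in\N^n,
\end{equation}
and let $Pu$ be its Taylor polynomial of degree $N$ at $I_*$. There are at most $n^j$ multi-indices of length $j$, and they satisfy $\nu!\leq j!$. So, for complex $I$ with $|I-I_*|\leq5r$, the part of degree $j$ of $Pu$ is bounded by
\[ A\,(j!)^{\alpha-1}(5nL^{-\alpha}r)^j, \qquad\text{where}\quad 5nL^{-\alpha}r\leq\tfrac12N^{1-\alpha}. \]
This is at most $A2^{-j}$, because $j!\leq N^j$, and hence $|Pu|\leq2A$. For $j\geq2$ it is also at most $CAr^22^{-j}$, because $j!\leq2N^{j-2}$. For real $I$ with $|I-I_*|\leq r$, Taylor's formula for the first derivatives of $u$ gives
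\[ |\nabla(u-Pu)|\leq AL^{-\alpha}(N+1)^\alpha(N!)^{\alpha-1}(nL^{-\alpha}r)^N\leq CA2^{-N}, \]
and by integration $|u-Pu|\leq CA2^{-N}$ as well.

The function $h$ satisfies~(\ref{gev}) with $A=M$. We take $\tilde g=Pg$, which is the sum of $(\nabla h(I_*)-\omega)\cdot(I-I_*)$ and of the terms of degree at least two of $Ph$. Since $g-\tilde g=h-Ph$, both claims on $\tilde g$ follow.

Next write $f=\sum_{k\in\Z^n}f_k(I)e^{2\pi\mathrm ik\cdot\theta}$. For $k\neq0$, integrate by parts $j=\lfloor L|k|^{1/\alpha}\rfloor$ times in an angle $\theta_i$ such that $|k_i|=|k|$. As $(j!)^\alpha(2\pi L^\alpha|k|)^{-j}\leq e^{-j}$, we find that $f_k$ satisfies~(\ref{gev}) with
\[ A=A_k=\eps\exp\big(1-L|k|^{1/\alpha}\big), \]
and this also holds for $k=0$. We take
\[ \tilde f=\sum_{|k|\leq N^\alpha}Pf_k(I)\,e^{2\pi\mathrm ik\cdot\theta}. \]
For $|k|\leq N^\alpha$ we have $|k|\sigma\leq\beta|k|^{1/\alpha}$, so $|e^{2\pi\mathrm ik\cdot\theta}|\leq\exp(L|k|^{1/\alpha}/2)$ on $D_5$. Summing over $k$ gives $|\tilde f|\leq C\eps$ there. Finally, at real points with $|I-I_*|\leq r$,
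\begin{align*}
|\nabla(f-\tilde f)| &\leq C2^{-N}\sum_{|k|\leq N^\alpha}(1+|k|)A_k+C\sum_{|k|>N^\alpha}(1+|k|)A_k\\
&\leq C\eps\big(2^{-N}+e^{-LN/2}\big). \qedhere
\end{align*}
\end{proof}

\paraga The approximate first integral of the truncated system also serves for $H$.

\begin{lemma}\label{adiabaticG}
Lemma~\ref{adiabatic} holds for every $\alpha\geq1$ under the assumptions of Theorem~\ref{thmG}.
\end{lemma}

\begin{proof}
Assume~(\ref{conditions}), and put
\[ N=\big\lfloor(\gamma/(Tr))^{1/\alpha}\big\rfloor, \qquad \sigma=\beta N^{1-\alpha}, \]
where $\gamma\leq\beta$ is a stable constant and $c_*\leq\gamma$. Then $N\geq1$ and $NTr\leq\gamma\sigma/\beta$. In particular $r\leq\sigma$, so Lemma~\ref{truncation} applies. By~(\ref{cauchy}), $\|\tilde g\|_4\leq Cr^2$ and $\|\tilde f\|_4\leq C\eps\leq Cr^2$. So $\tilde g$ and $\tilde f$ satisfy~(\ref{threshold}) once $\gamma$ is small enough.

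Let $F$ be the function given by Lemma~\ref{averaging}. We have $|F-\ell|\leq C\eps$ on $D_2$. At real points with $|I-I_*|\leq r$, Cauchy's inequalities therefore give
\[ |\partial_\theta F|\leq C\eps/\sigma\leq C, \qquad |\partial_IF|\leq|\omega|+C\eps/r\leq C. \]
At such points, each term on the right of
\[ \{F,H\}=\{F,\ell+\tilde g+\tilde f\}+\partial_\theta F\cdot\nabla(g-\tilde g)+\{F,f-\tilde f\} \]
is bounded by $C\eps\sigma^{-1}e^{-cN}$. As $\sigma^{-1}=N^{\alpha-1}/\beta$, this is at most $C\eps e^{-cN/2}$. Hence $F$, and with it $\ell$, varies by at most $C\eps$ along an arc of duration at most $e^{cN/2}$. Since $N\geq\frac12(\gamma/(Tr))^{1/\alpha}$, it suffices to take $c_*$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmG}]
Proposition~\ref{main} holds in the present setting, with Lemma~\ref{adiabaticG} replacing Lemma~\ref{adiabatic} in its proof. For the first part, take $\rho=\rho_0\eps^{\alpha\delta(n-1)}$. Since $0<\alpha\delta(n-1)\leq1/4$, this radius is allowed for $\eps\leq\min\{1,(\rho_0/C_0)^4\}$, and
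\[ \big(\rho/\sqrt\eps\big)^{\frac1{\alpha(n-1)}}=\rho_0^{\frac1{\alpha(n-1)}}\,\eps^{-\frac1{2\alpha(n-1)}+\delta}. \]
For the second part, use the radius $\rho'=\min\{\rho,\rho_0\}$, for $\eps\leq(\rho'/C_0)^2$.
\end{proof}

\end{document}
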